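# Hom-finite Frobenius categorifications of cluster algebras with prescribed coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pressland categorified the polarised principal coefficient cluster algebra of an acyclic quiver by a Hom-finite Frobenius category. In characteristic zero, we determine all Jacobi-finite quivers with potential, and all coefficient systems, for which a Hom-finite Frobenius categorification exists. Each frozen variable is recorded by an object of the cluster category. The condition is that the potential is rigid and that these objects generate the cluster category under extensions, without passing to direct summands. In particular, for every rigid Jacobi-finite potential we categorify polarised principal coefficients, and also principal coefficients with a single further frozen variable. In finite type, the condition says exactly that the cluster algebra is positively graded and that the rows of its exchange matrix span the integer lattice.

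## 1. Introduction

A cluster algebra [FZ] without frozen variables is categorified by a triangulated category. For an acyclic quiver this is the cluster category of [BMRRT], and for a Jacobi-finite quiver with potential $(Q,W)$ it is Amiot's category $\mathcal C_{Q,W}$ [Am]. Seeds correspond to the cluster-tilting objects reachable by mutation from an initial object $T=T_1\oplus\dots\oplus T_n$.

To include frozen variables, one looks for a Frobenius category with stable category $\mathcal C_{Q,W}$ and one indecomposable projective for each frozen variable. Fu and Keller [FK] developed the theory of such categories in the Hom-finite case, with examples from Lie theory [BIRS, GLS2]. They also observed that principal coefficients cannot be obtained in this way. Pressland [P2, Thm. 1] overcame this for acyclic $Q$ by passing to the cluster algebra $\widetilde{\mathscr A}_Q$ with *polarised principal coefficients*. Its ice quiver has frozen vertices $i^\pm$ and arrows $i^-\to i\to i^+$ for each vertex $i$ of $Q$.

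More recently, Wu [Wu] and Keller–Wu [KW] have treated arbitrary coefficients using Higgs categories. These are extriangulated, and in general they are neither exact nor Hom-finite. Applied to Pressland's ice quiver with potential, they give an exact category for every Jacobi-finite $(Q,W)$, but it is Hom-infinite already for the $3$-cycle. Our first result gives the precise range in which exactness and Hom-finiteness can both be kept.

**Theorem 1** (Polarised principal coefficients). *Let $(Q,W)$ be Jacobi-finite. Then $W$ is rigid if and only if there is a category $\mathcal E$ which*

(a) *is a Hom-finite Krull–Schmidt Frobenius category,*

(b) *has stable category triangle equivalent to $\mathcal C_{Q,W}$,*

(c) *has a Fu–Keller cluster character giving a bijection from reachable indecomposable rigid objects to cluster variables of $\widetilde{\mathscr A}_Q$, and*

(d) *has reachable cluster-tilting objects in bijection with seeds, compatibly with mutation and, up to arrows between frozen vertices, with ice quivers.*

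*The same holds if the $n$ vertices $i^-$ are merged into a single frozen vertex.*

Thus principal coefficients need only one additional frozen variable, which is optimal by [P2, Prop. 2.3].

Theorem 1 follows from a classification of all coefficient systems. In Section 2 we attach to each indecomposable projective of a Hom-finite Frobenius model of $\mathcal C_{Q,W}$ a *frozen object* of $\mathcal C_{Q,W}$. Its index is the corresponding frozen row of the exchange matrix. We say that a family of objects *generates under extensions* if every object is an iterated extension of members of the family. Neither shifts nor direct summands may be taken.

**Theorem 2** (Arbitrary coefficients). *Let $(Q,W)$ be Jacobi-finite, and let $G_1,\dots,G_r\in\mathcal C_{Q,W}$. There is a Hom-finite Frobenius model of $\mathcal C_{Q,W}$ with frozen objects exactly $G_1,\dots,G_r$ if and only if $W$ is rigid and the $G_f$ generate $\mathcal C_{Q,W}$ under extensions.*

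Corollary 6.2 restates this for ice quivers. In finite type, Nájera Chávez [NC] has realised universal coefficients and certain of their subsystems, by categories which need not be Hom-finite. For Hom-finite categories we obtain a complete numerical answer.

**Theorem 3** (Finite type). *An ice quiver of finite cluster type with $n$ mutable vertices is realised by a Hom-finite Frobenius model if and only if the rows of its extended exchange matrix span $\mathbb Z^n$ and its cluster algebra has a $\mathbb Z$-grading in which all cluster variables, frozen or not, have positive degree.*

As in [P1, P2], we first construct the endomorphism algebra $A$ of the initial cluster-tilting object, and then take Gorenstein projective modules over its boundary algebra. However, the frozen Jacobian algebra $R$ from which we start is usually infinite-dimensional. Generation under extensions lets us approximate its projective modules by finite-dimensional modules, and rigidity lets us do the same for $R$ as a bimodule. From this bimodule we build $A$ as a square-zero extension of a finite-dimensional quotient of $R$.

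One feature of [P2, Thm. 1] is not recovered. There, endomorphism algebras of cluster-tilting objects have global dimension at most $3$, whereas our construction gives no bound. Example 8.3 shows that no bound is possible in the generality of Theorem 2. We do not know whether the bound can always be achieved in Theorem 1.

Section 2 proves the necessity of the conditions in Theorem 2, and Sections 3–5 prove their sufficiency. Theorems 1 and 3 are deduced in Sections 6 and 7, and Section 8 contains examples.

Throughout, $\mathbb K$ is algebraically closed of characteristic zero, $\mathrm D$ is $\mathbb K$-duality, and $\otimes=\otimes_{\mathbb K}$. The quiver $Q$ is non-empty and has no loops or $2$-cycles. Modules are left modules unless stated otherwise, and paths compose from right to left. We write $S_a$ for the left or right simple module at a vertex $a$, and $S$ for the sum of the vertex simples of the algebra under discussion.

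## 2. Coefficient systems and frozen objects

Fix a Jacobi-finite $(Q,W)$, with Jacobian algebra $J$ and complete Ginzburg dg-algebra $\Gamma$. The potential is *rigid* [DWZ] if $\operatorname{rad}J=[J,J]$. Let $\mathcal T=\operatorname{per}\Gamma$, and let $\pi\colon\mathcal T\to\mathcal C=\mathcal C_{Q,W}$ be the quotient by the thick subcategory generated by the simples. For $a\le b$, put
$$\mathcal T^{[a,b]}=\operatorname{add}\Gamma[-b]*\dots*\operatorname{add}\Gamma[-a],$$
where $\mathcal X*\mathcal Y$ consists of the middle terms of triangles $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. We use the following facts from [Am, §2] and [KY, Appendix].

- Objects of $\mathcal T$ have finite-dimensional cohomology in each degree.
- The category $\mathcal C$ is Hom-finite, Krull–Schmidt and $2$-Calabi–Yau, and $T=\pi\Gamma$ is cluster-tilting with $\operatorname{End}(T)^{\mathrm{op}}=J$.
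- The functor $\pi$ restricts to an equivalence $\mathcal T^{[a,a+1]}\to\mathcal C$ for every $a$.

Each $G\in\mathcal C$ thus has a minimal *presentation* $T^1\to T^0\to G\to\Sigma T^1$ with $T^0,T^1\in\operatorname{add}T$. Its *index* is $[T^0]-[T^1]\in\mathbb Z^n$.

**Definition 2.1.** A *(Hom-finite Frobenius) model* of $\mathcal C$ is a Hom-finite Krull–Schmidt Frobenius category $\mathcal E$ with a basic projective generator $P=P_1\oplus\dots\oplus P_r$ and a triangle equivalence $\underline{\mathcal E}\simeq\mathcal C$. It *realises* an ice quiver if this is the quiver of $\operatorname{End}_{\mathcal E}(T\oplus P)^{\mathrm{op}}$, up to arrows between frozen vertices, and no cluster-tilting object of $\mathcal E$ has a loop or $2$-cycle through a mutable vertex in its quiver.

Let $B$ be a finite-dimensional algebra. A $B$-module is *Gorenstein projective* if it is a cycle module of a totally acyclic complex of finitely generated projectives. The stable category of such modules is a full triangulated subcategory of the singularity category $\mathcal D_{\mathrm{sg}}(B)$. If $X$ is Gorenstein projective and $M\in\mathcal D^{\mathrm b}(\operatorname{mod}B)$, then the spaces $\operatorname{Hom}_{\mathcal D_{\mathrm{sg}}}(X,M[j])$ are the Tate cohomology groups [Bu]. These are the cohomology groups of the cone of
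$$\operatorname{Hom}_B(X,B)\otimes^{\mathbf L}_BM\to\mathbf R\!\operatorname{Hom}_B(X,M).\tag{2.1}$$
In particular, they are finite-dimensional.

For a model $\mathcal E$, put $B=\operatorname{End}(P)^{\mathrm{op}}$. The functor $\operatorname{Hom}(P,-)$ identifies $\mathcal E$ with a full subcategory of the Gorenstein projective $B$-modules. Hence we may regard $\mathcal C$ as a full triangulated subcategory of $\mathcal D_{\mathrm{sg}}(B)$.

**Lemma 2.2.** *This inclusion has a right adjoint $\Psi$.*

*Proof.* We show that every cohomological functor $F\colon\mathcal C^{\mathrm{op}}\to\operatorname{mod}\mathbb K$ is representable. Recall that $\operatorname{Hom}(T,-)\colon\mathcal C\to\operatorname{mod}J$ is full and dense [KR1]. Choose $M$ with $\operatorname{Hom}(T,M)\cong F(T)$. Applying $F$ to a presentation of $M$ shows that this isomorphism extends to a morphism $\operatorname{Hom}(-,M)\to F$.

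Let $X$ have presentation $T^1\to T^0\to X\to\Sigma T^1$. By fullness, any element of $F(X)$ agrees on $T^0$ with one coming from $\operatorname{Hom}(X,M)$, so the difference comes from $F(\Sigma T^1)$. Hence $F$ is a quotient of $\operatorname{Hom}(-,X_0)$ for some $X_0=M\oplus(\Sigma T)^s$.

The kernel is again cohomological, so $F$ is presented by a morphism $X_1\to X_0$. If $C$ is its cone, then $F\subseteq\operatorname{Hom}(-,C)$. The generator in $F(X_0)$ lifts to $F(C)$, which splits this inclusion. Since idempotents split in $\mathcal C$, the functor $F$ is representable. ∎

**Definition 2.3.** The *frozen objects* of $\mathcal E$ are $G_f=\Sigma^{-1}\Psi(S_f)$ for $1\le f\le r$, where $S_f$ is the top of the $B$-module $P_f$.

**Proposition 2.4.** *If $\mathcal E$ is a model, then $W$ is rigid and the frozen objects generate $\mathcal C$ under extensions.*

*Proof.* The functor $\Psi$ is triangulated and restricts to the identity on $\mathcal C$. Applying it to a composition series of the $B$-module $X\in\mathcal E$ exhibits $X$ as an iterated extension of the objects $\Sigma G_f$. This proves the second claim.

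Let $A=\operatorname{End}(T\oplus P)^{\mathrm{op}}$, with $e$ the idempotent of $P$, so that $A/AeA=J$. Finite-dimensional $J$-modules have finite projective dimension over $A$ [KR1, §4]. Extending a theorem of Lenzing, Igusa–Liu–Paquette [ILP, §1] show that if the simple $A/AeA$-modules have finite injective dimension over an artin algebra $A$, then the radical of $A/AeA$ is spanned by commutators. Applying this to $A^{\mathrm{op}}$ shows that $W$ is rigid. ∎

For a triangle $\Delta\colon X\to X'\to X''\to\Sigma X$ and an object $Z$ of $\mathcal C$, write
$$\rho_Z(\Delta)=\operatorname{rank}\big(\operatorname{Hom}(X,Z)\to\operatorname{Hom}(\Sigma^{-1}X'',Z)\big).$$

**Lemma 2.5.** *Let $0\to X\to X'\to X''\to0$ be a conflation in a model, inducing the triangle $\Delta$. If $X$ and $X''$ have no non-zero projective summands, then the multiplicity $[X':P_f]$ equals $\rho_{G_f}(\Delta)$.*

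*Proof.* For any $B$-module $Y$, we have $\dim\operatorname{Hom}(Y,S_f)-\dim\underline{\operatorname{Hom}}(Y,S_f)=[Y:P_f]$. Compare the long exact sequences of the conflation for ordinary and Tate cohomology with coefficients in $S_f$. They show that $[X':P_f]$ is the rank of $\underline{\operatorname{Hom}}(\Sigma X,S_f)\to\underline{\operatorname{Hom}}(X'',S_f)$. By adjunction, this is $\rho_{G_f}(\Delta)$. ∎

## 3. From frozen objects to an ice quiver with potential

In Sections 3–5 we fix objects $G_1,\dots,G_r$ generating $\mathcal C$ under extensions, with minimal presentations $\phi_f\colon T_f^1\to T_f^0$. The letters $i,j$ denote vertices of $Q$, and $f,g$ denote frozen vertices.

**Definition 3.1.** Form $\widehat Q$ from $Q$ by adding frozen vertices $1\le f\le r$ and the following arrows:

- an arrow $\alpha\colon i\to f$ for each summand $T_i$ of $T^1_f$;
- an arrow $\beta\colon f\to j$ for each summand $T_j$ of $T_f^0$;
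- a frozen arrow $\delta_{\alpha,p,\beta}\colon f\to g$ for each $\alpha\colon i\to f$, each $\beta\colon g\to j$, and each path $p\colon j\to i$ of $Q$, possibly trivial, which is non-zero in $J$.

Frozen loops are allowed. Lift the entries of the matrices $\phi_f$ to linear combinations $\phi_{\alpha\beta}$ of paths, and set
$$\widehat W=W+\sum\alpha\,\phi_{\alpha\beta}\,\beta+\sum\alpha\,p\,\beta\,\delta_{\alpha,p,\beta}.$$

For the objects $T_i$ and $\Sigma T_i$, keeping only paths $p$ of length at most one gives, up to signs, the construction of [P2, Def. 3.1].

Let $\widehat\Gamma$ be the complete relative Ginzburg dg-algebra [KW, §2]. Its generators are the arrows of $\widehat Q$, a reverse arrow $c^*$ of degree $-1$ with $dc^*=\partial_c\widehat W$ for each unfrozen arrow $c$, and the usual loops of degree $-2$ at the vertices of $Q$. Put $R=H^0\widehat\Gamma$, with radical $\mathfrak m$ and frozen idempotent $e$. Deleting the frozen vertices gives a morphism $\widehat\Gamma\to\Gamma$, and we write $L=\Gamma\otimes^{\mathbf L}_{\widehat\Gamma}-$. The relative Calabi–Yau property ([Wu], [KW, §2]) gives
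$$\mathbf R\!\operatorname{Hom}_{\widehat\Gamma}(S_i,\widehat\Gamma)\cong S_i[-3].\tag{3.1}$$

Modules over complete algebras are taken to be pseudocompact, and tensor products are completed [KY, Appendix]. A bounded above complex $X$ then has a minimal projective resolution, whose generators are given by $S\otimes^{\mathbf L}X$. Over an ordinary complete algebra, a complex with finite-dimensional total cohomology is quasi-isomorphic to a bounded complex of finite-dimensional modules. We call such a complex *finite*.

The duality $\mathbf R\!\operatorname{Hom}(-,\Gamma)$ takes the $G_f$ to a generating family for the opposite quiver with potential. For a shift of that family, Definition 3.1 produces $\widehat\Gamma^{\mathrm{op}}$. Hence every statement below also holds with left and right exchanged.

For a finite-dimensional $R$-module $V$, the kernel of $\widehat\Gamma\otimes_SV\to V$ is freely generated by the elements $[c,v]=c\otimes v-1\otimes cv$. Here $c$ runs over the graded arrows, and $v$ over a basis of $V$ at the tail of $c$. This *standard resolution* shows that $V$ is perfect. It also shows that $LS_i=S_i$, and that $\operatorname{Ext}^t_{\widehat\Gamma}(S_f,S_g)=0$ for $t\geq2$. For bounded above $X$, equation (3.1) gives
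$$S_i\otimes^{\mathbf L}_\Gamma LX\cong S_i\otimes^{\mathbf L}_{\widehat\Gamma}X\cong\mathbf R\!\operatorname{Hom}_{\widehat\Gamma}(S_i,X)[3].\tag{3.2}$$
We call $X$ *negligible* if these complexes vanish for all $i$. Equivalently, $LX=0$, or the minimal resolution of $X$ involves only frozen vertices. Since $S_i\otimes^{\mathbf L}_{\widehat\Gamma}\Gamma=S_i$, the unit $X\to LX$ has negligible cone.

**Lemma 3.2.** *We have $LS_f\cong\operatorname{cone}(\phi_f)[1]\in\mathcal T^{[-2,-1]}$. For finite-dimensional $R$-modules $V$ and $V'$, the map*
$$\operatorname{Ext}^t_{\widehat\Gamma}(V,V')\to\operatorname{Hom}_{\mathcal T}(LV,LV'[t])$$
*is surjective for $t=1$ and bijective for $t\ge2$.*

*Proof.* If $V$ is supported at frozen vertices, then $L$ kills all generators of the standard resolution except the $[\beta,v]$ and $[\alpha^*,v]$. On these, the differential is given by
$$d[\alpha^*,v]=\sum_\beta\phi_{\alpha\beta}[\beta,v]+\sum_{p,\beta}p\,[\beta,\delta_{\alpha,p,\beta}v].\tag{3.3}$$
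This proves the first claim.

The second claim says that the cone of the map of $\mathbf R\!\operatorname{Hom}$-complexes has no cohomology in positive degrees, so we may assume that $V$ and $V'$ are simple. If $V'=S_i$, then this cone vanishes by adjunction. If $V=S_i$, then it vanishes because $V'\to LV'$ has negligible cone.

Let $V=S_f$ and $V'=S_g$. Both sides vanish for $t\ge2$. Any morphism $LS_f\to LS_g[1]$ is induced by a morphism $T_f^1\to T_g^0$, and these are spanned by matrices with a single entry $p$, in some position $(\alpha,\beta)$. By (3.3), such a matrix is, up to sign, the image of the extension on which $\delta_{\alpha,p,\beta}$ acts by $1$ and all other arrows act by $0$. ∎

**Lemma 3.3.** *The objects of $\mathcal T$ isomorphic to $LV$, for some finite-dimensional $R$-module $V$, are exactly those of $\mathcal T^{[-3,0]}$.*

*Proof.* Call this class $\mathcal X$, and put $\mathcal F=\mathcal T^{[-2,-1]}$. By (3.2) we have $\mathcal X\subseteq\mathcal T^{[-3,0]}$. By Lemma 3.2, the class $\mathcal X$ is closed under extensions, and so it contains $\operatorname{mod}J$.

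Also by (3.2), we have $LV\in\mathcal F$ if no $S_i$ occurs in the top or socle of $V$. Removing such simples does not change $\pi LV$, so $\pi\mathcal X=\pi(\mathcal X\cap\mathcal F)$.

If $Y\in\mathcal T^{[a,a+1]}$, then $\tau_{\le a}Y\in\mathcal T^{[a-1,a]}$. This follows by applying $S\otimes^{\mathbf L}_\Gamma-$ to the truncation triangle. For $Y\in\mathcal F$, that triangle reads
$$H^{-1}(Y)\to\tau_{\le-2}Y\to Y\to H^{-1}(Y)[1],$$
so $Y\in\mathcal X$ implies $\tau_{\le-2}Y\in\mathcal X$.

Now let $X,Y\in\mathcal X\cap\mathcal F$. Since $\pi$ is fully faithful on $\mathcal F[1]$, every morphism $\pi Y\to\Sigma\pi X$ lifts to a morphism $\tau_{\le-2}Y\to X[1]$. Hence $\pi\mathcal X$ is closed under extensions. It contains the objects $\Sigma G_f$, so it is all of $\mathcal C$, and therefore $\mathcal F\subseteq\mathcal X$.

Truncating, we get $\mathcal F[1]\subseteq\mathcal X$. Finally, $\Gamma e_i$ is an extension of $Je_i$ by $\tau_{\le-1}\Gamma e_i\in\mathcal F$. Thus $\mathcal X$ contains $\Gamma e_i[t]$ for $0\le t\le3$. ∎

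**Proposition 3.4.** *The map $\widehat\Gamma\to R$ is a quasi-isomorphism. For each vertex $a$ and each $l\ge1$, there is a surjection $U_{l,a}\to(R/\mathfrak m^l)e_a$ from a finite-dimensional module with $LU_{l,a}\cong\Gamma e_a$. Any finite-dimensional module $U$ with $LU\in\operatorname{add}\Gamma$ has projective dimension at most $1$.*

Here $\Gamma e_a=0$ for frozen $a$, so the modules $U_{l,f}$ are negligible.

*Proof.* Let $V=(R/\mathfrak m^l)e_a$. The natural map $\Gamma e_a\to LV$ induces an isomorphism on $H^0(S\otimes_\Gamma^{\mathbf L}-)$, so its cone lies in $\mathcal T^{[-3,-1]}$. By Lemma 3.3, this cone is $LV'[1]$ for a finite-dimensional module $V'$. By Lemma 3.2, the morphism $LV\to LV'[1]$ lifts to an extension $0\to V'\to U_{l,a}\to V\to0$, and then $LU_{l,a}\cong\Gamma e_a$.

If $LU\in\operatorname{add}\Gamma$, then Lemma 3.2 gives $\operatorname{Ext}_{\widehat\Gamma}^t(U,S)=0$ for $t\ge2$. For $l'\gg l$, the projection $R/\mathfrak m^{l'}\to R/\mathfrak m^l$ factors through $\bigoplus_aU_{l,a}$. The inverse system $\operatorname{Tor}_t^{\widehat\Gamma}(S,R/\mathfrak m^l)$ therefore has limit zero for $t\geq2$. The same holds for $t=1$, where the terms are $\mathfrak m^l/\mathfrak m^{l+1}$ and the transition maps vanish.

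Since $S$ is perfect, we obtain $S\otimes^{\mathbf L}_{\widehat\Gamma}R=S$. Hence $\widehat\Gamma\to R$ is a quasi-isomorphism, and the last claim follows too. ∎

From now on we identify the derived categories of $\widehat\Gamma$ and $R$. By the standard resolution, $R$ has global dimension at most $3$, and $R$ and all finite complexes of $R$-bimodules are perfect as bimodules. We write $U'_{l,a}$ for the right-hand versions of the modules $U_{l,a}$.

## 4. Bimodules from rigid potentials

Assume from now until the end of Section 5 that $W$ is rigid. Our aim is to find a finite-dimensional bimodule which differs from $R$ only by a negligible complex. A complex of bimodules is called *negligible* if it is both left and right negligible.

**Lemma 4.1.** *Let $X$ be a complex of $R$-bimodules with finite-dimensional cohomology in each degree, vanishing above degree $t$. Suppose that no $S_i$ occurs in the left top of $H^tX$. Then there are a finite-dimensional left negligible bimodule $E$ and a morphism $E[-t]\to X$ which is surjective on $H^t$. If no $S_i$ occurs in the right top either, then we may take $E=U\otimes U'$ with $U$ and $U'$ negligible.*

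*Proof.* The bimodule $H^tX$ is generated by $eH^tX$ in the first case, and by $e(H^tX)e$ in the second. Represent $\tau_{\ge t-2}X$ by a complex of finite-dimensional bimodules, killed on both sides by $\mathfrak m^l$.

Choosing cocycles for the generators gives a morphism $(U\otimes U')[-t]\to\tau_{\ge t-2}X$ which is surjective on $H^t$. Here $U$ is a sum of modules $U_{l,f}$, and $U'$ is a sum of modules $U'_{l,a}$, with $a$ frozen in the second case. Since $U\otimes U'$ has projective dimension at most $2$, this morphism lifts to $X$. ∎

We now regard $L$ as a functor from $R$-bimodules to $\Gamma$-$R$-bimodules.

**Lemma 4.2.** *Let $X$ be a perfect and $N$ a finite complex of $R$-bimodules, and let $\gamma\colon LX\to LN$ be a morphism. Then there are morphisms $u\colon X\to N'$ and $s\colon N\to N'$ such that $N'$ is finite, $Ls$ is invertible, and $Lu=Ls\circ\gamma$.*

*Proof.* The fibre $\Omega$ of $N\to LN$ is left negligible and bounded above, with finite-dimensional cohomology in each degree. In particular, no $S_i$ occurs in the left top of its highest cohomology group $H^t\Omega$.

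Choose $E[-t]\to\Omega$ as in Lemma 4.1, and replace $N$ by the cone of $E[-t]\to N$. This leaves $LN$ unchanged and replaces $\Omega$ by the cone of $E[-t]\to\Omega$, which has no cohomology in degrees $\geq t$. After finitely many steps we have $\operatorname{Hom}(X,\Omega[1])=0$, since $X$ is perfect. The morphism $X\to LN$ adjoint to $\gamma$ then lifts as required. ∎

It follows that the objects isomorphic to $LN$, for finite $N$, form a triangulated subcategory. It contains the bimodules $\Gamma e_i\otimes S_a=L(U_{1,i}\otimes S_a)$, and we will show that it contains $\Gamma$.

Let $\Lambda\subseteq\Gamma$ be the complete path algebra of $Q$, with radical $\mathfrak n$. For $C=\Lambda$ or $C=R$, let $\Pi_C$ be the smallest strictly full triangulated subcategory of the derived category of $\Gamma$-$C$-bimodules which contains all $\Gamma e_i\otimes S_a$. We do not close it under summands.

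The next lemma is the only place where rigidity is used. The group-theoretic step is an elementary instance of Goodwillie's comparison between relative K-theory and cyclic homology [Go].

**Lemma 4.3.** *We have $\Gamma\in\Pi_\Lambda$.*

*Proof.* Each $\mathfrak n^d$ is a finitely generated projective right $\Lambda$-module. A right linear map $\mathfrak n^d\to\Lambda$ takes $\mathfrak n^{d+d'}$ into $\mathfrak n^{d'}$. Hence
$$O=\varinjlim_d\operatorname{Hom}_{\Lambda^{\mathrm{op}}}(\mathfrak n^d,\Lambda)$$
is an algebra under composition, a version of the Leavitt path algebra. An element $\theta\in J^{\mathrm{op}}\otimes O$ determines, for large $d$, a morphism $\theta_d\colon\Gamma\otimes\mathfrak n^d\to\Gamma\otimes\Lambda$ in the derived category.

Call $\theta$ *good* if the cone of $\theta_d$ lies in $\Pi_\Lambda$. The inclusions $\Gamma\otimes\mathfrak n^{d+1}\to\Gamma\otimes\mathfrak n^d$ have cones in $\Pi_\Lambda$. By the octahedral axiom, goodness is therefore independent of $d$, and products of good elements are good.

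Call $1+x\otimes o$ *elementary* if $x\in e_iJe_j$ with $i\ne j$. Such an element is good, since it is unitriangular with respect to $\Gamma=\bigoplus\Gamma e_i$. Its inverse is also elementary.

Let $I=\operatorname{rad}J^{\mathrm{op}}\otimes O$, a nilpotent ideal. Rigidity says that $\operatorname{rad}J$ is spanned by $[\operatorname{rad}J,\operatorname{rad}J]$ and the spaces $e_iJe_j$ with $i\neq j$. We have $[x,y]\otimes o=[x\otimes o,y\otimes1]$. So the group $I/[I,I]$ is generated by the logarithms $x\otimes o$ of elementary elements.

By the Mal'cev correspondence [Kh, Ch. 10], the logarithm identifies the abelianisation of $1+I$ with $I/[I,I]$. A subset generating the abelianisation of a nilpotent group generates the group. Hence every element of $1+I$ is a product of elementary elements, and so is good.

For an arrow $c$ of $Q$, let $c^\vee\colon\mathfrak n\to\Lambda$ send a path $cq$ to $q$, and all other paths to $0$. Put $\theta=1-\sum_cc\otimes c^\vee\in1+I$. Then $\theta_1$ is the direct sum of the inclusions $\Gamma e_i\otimes e_j\mathfrak n\to\Gamma e_i\otimes e_j\Lambda$, for $i\ne j$, and the map
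$$\Gamma\otimes_S\mathfrak n\to\Gamma\otimes_S\Lambda,\qquad y\otimes cq\mapsto y\otimes cq-yc\otimes q.$$
This last map is induced from the standard bimodule resolution of $\Lambda$, so its cone is $\Gamma$. The cones of $\theta_1$ and of the inclusions lie in $\Pi_\Lambda$, and hence so does $\Gamma$. ∎

**Lemma 4.4.** *We have $\Gamma\in\Pi_R$.*

*Proof.* For a bounded above $\Gamma$-$R$-bimodule $Y$, put $\overline Y=S\otimes^{\mathbf L}_\Gamma Y$. Suppose that $\overline Y$ is a finite-dimensional right $R$-module in degree $0$, as it is for $Y=\Gamma$. Then $Y\in\operatorname{add}\Gamma$ as a left module.

For each $i$, choose a surjection $V_i\to e_iH^0Y$ from a sum of modules $U'_{l,a}$. It lifts to $e_iY$, since $\operatorname{pd}V_i\le1$. The fibre $Y'$ of the resulting morphism $\bigoplus\Gamma e_i\otimes V_i\to Y$ satisfies
$$\overline{Y'}=\ker\Big(\bigoplus V_i\twoheadrightarrow\overline Y\Big),\qquad\operatorname{pd}\overline{Y'}\le\max(1,\operatorname{pd}\overline Y-1).$$
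Moreover, $Y\in\Pi_R$ if and only if $Y'\in\Pi_R$. Applying this twice to $\Gamma$, we are reduced to an object $Y$ with $\operatorname{pd}\overline Y\le1$.

The minimal bimodule resolution of $Y$ has generators $\overline Y\otimes^{\mathbf L}_RS$, which lie in degrees $-1$ and $0$. So $Y$ is the cone of a morphism in $\operatorname{add}(\Gamma\otimes R)$, given by a matrix over $J\otimes R^{\mathrm{op}}$. Lift this matrix to $\Lambda\otimes R^{\mathrm{op}}$, and let $Z$ be its cone. Then $\Gamma\otimes^{\mathbf L}_\Lambda Z\cong Y$ and $S\otimes^{\mathbf L}_\Lambda Z\cong\overline Y$.

The functor $-\otimes^{\mathbf L}_\Lambda Z$ sends $\Gamma e_i\otimes S_j$ to $\Gamma e_i\otimes e_j\overline Y$, so it maps $\Pi_\Lambda$ into $\Pi_R$. By Lemma 4.3, we conclude that $Y\in\Pi_R$. ∎

**Proposition 4.5.** *There are a finite-dimensional bimodule $N$ and a bimodule map $u\colon R\to N$ with negligible cone.*

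*Proof.* By Lemmas 4.2 and 4.4, we have $LR=\Gamma\cong LN_0$ for a finite complex $N_0$. Applying Lemma 4.2 with $X=R$ gives a morphism from $R$ to a finite complex whose fibre $K_1$ is left negligible. By symmetry, there is another whose fibre $K_2$ is right negligible. Then $K_1\otimes^{\mathbf L}_RK_2$ is negligible, and the natural morphism $K_1\otimes_R^{\mathbf L}K_2\to R$ has finite cone. We thus have $u\colon R\to N$ with negligible cone and $N$ a finite complex. It remains to move the cohomology of $N$ into degree $0$.

Suppose that the highest cohomology group is $H^tN$ with $t>0$. Then $S_i\otimes_RH^tN=H^t(S_i\otimes^{\mathbf L}_RR)=0$, and similarly on the right. Lemma 4.1 provides $E[-t]\to N$ with $E$ negligible. Passing to the cone removes $H^t$, and otherwise changes only $H^{t-1}$.

Suppose that the lowest cohomology group is $H^{-t}N$ with $t>0$. Then $\operatorname{Hom}(S_i,H^{-t}N)=\operatorname{Ext}^{-t}(S_i,R)=0$, on both sides. For large $l$, the bimodule $H^{-t}N$ therefore embeds in a power of the injective $R/\mathfrak m^l$-bimodule
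$$I_l=\mathrm D\big((R/\mathfrak m^l)e\otimes e(R/\mathfrak m^l)\big),$$
and this embedding extends to a morphism $N\to I_l^s[t]$. Since $R$ is a perfect bimodule, $\varinjlim_l\operatorname{Hom}(R,I_l[t])$ is the continuous dual of $H^{-t}(eRe)=0$. After increasing $l$, the composite with $u$ is thus zero.

By Proposition 3.4, the bimodule $I_l^s$ embeds in some $E=\mathrm D(U\otimes U')$ with $U$ and $U'$ negligible and finite-dimensional. This $E$ is negligible by (3.2). Now $u$ lifts to the fibre of $N\to E[t]$. Passing to this fibre removes $H^{-t}$, and otherwise changes only $H^{-t+1}$.

Both operations keep the cone of $u$ negligible, and finitely many of them suffice. ∎

## 5. A finite-dimensional algebra and its Frobenius category

The bimodule $N$ has no evident multiplication. We use it instead to replace a high power of $\mathfrak m$ by a bimodule whose Loewy length is bounded independently of the power.

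**Theorem 5.1.** *There are a finite-dimensional algebra $A$ and a homomorphism $R\to A$ which is an isomorphism modulo radicals and has negligible cone.*

*Proof.* Let $u\colon R\to N$ be as in Proposition 4.5, with fibre $K$ and cokernel $\overline N$. By Proposition 3.4, the bimodule $N$ has projective dimension at most $1$ on each side.

No $S_i$ occurs in the left or right top of $\overline N$, so $\overline N$ is generated by the image of $eNe$. Hence there is a map $E=U\otimes U'\to N$, with $U$ and $U'$ finite-dimensional and negligible, whose composite to $\overline N$ is surjective. Choose $\lambda\geq 1$ such that $\mathfrak m^\lambda$ kills $N$ and $E$ on both sides, and put $\mathfrak a=\mathfrak m^{3\lambda}$.

Let $M'$ be the cone of $K\otimes_R^{\mathbf L}\mathfrak a\otimes_R^{\mathbf L}K\to\mathfrak a$. Then $\mathfrak a\to M'$ has negligible cone, and there is a triangle
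$$M'\to(N\otimes_R^{\mathbf L}\mathfrak a)\oplus(\mathfrak a\otimes_R^{\mathbf L}N)\to N\otimes_R^{\mathbf L}\mathfrak a\otimes_R^{\mathbf L}N\to M'[1].$$

For $t\geq1$ we have $\operatorname{Tor}_t^R(N,\mathfrak a)=\operatorname{Tor}^R_{t+1}(N,R/\mathfrak a)=0$, and likewise on the other side. So the second term is a finite-dimensional bimodule in degree $0$. It is killed by $\mathfrak m^\lambda$ on both sides, because $\mathfrak a\mathfrak m^\lambda=\mathfrak m^\lambda\mathfrak a$. The third term has finite-dimensional cohomology in degrees $-1$ and $0$, which is also killed by $\mathfrak m^\lambda$ on both sides. Thus $M'$ has cohomology only in degrees $0$ and $1$, the bimodule $H^0M'$ is killed by $\mathfrak m^{2\lambda}$ on both sides, and
$$H^1M'=\overline N\otimes_R\mathfrak a\otimes_R\overline N.$$

The complex
$$E\otimes_R^{\mathbf L}\mathfrak a\otimes_R^{\mathbf L}E=U\otimes(U'\otimes_R^{\mathbf L}\mathfrak a\otimes_R^{\mathbf L}U)\otimes U'$$
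is the direct sum of its shifted cohomology groups, and its $H^0$ is a finite power $E^s$. Mapping this summand to the third term of the triangle gives a morphism $E^s[-1]\to M'$ which is surjective on $H^1$. Its cone $M$ is a bimodule in degree $0$, with an exact sequence $0\to H^0M'\to M\to E^s$.

Hence $M$ is finite-dimensional, $\mathfrak aM=0=M\mathfrak a$, and the induced map $\psi\colon\mathfrak a\to M$ has negligible cone. It follows that $\{(x,-\psi(x)):x\in\mathfrak a\}$ is an ideal in the trivial extension $R\ltimes M$. Let $A$ be the quotient. This is a square-zero extension of $R/\mathfrak a$ by $M$, and the cone of $R\to A$ is that of $\psi$. ∎

*Proof of Theorem 2.* Necessity is Proposition 2.4. For sufficiency, take $A$ as in Theorem 5.1, and put $B=eAe$.

*Step 1: the algebra $A$.* Since $R\to A$ has negligible cone, we have $S_i\otimes_R^{\mathbf L}A=S_i$ and $A\otimes_R^{\mathbf L}S_i=S_i$. For any complex $Z$ of $A$-modules, it follows that
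$$S_i\otimes_A^{\mathbf L}Z=S_i\otimes_R^{\mathbf L}Z,\qquad\mathbf R\!\operatorname{Hom}_A(S_i,Z)=\mathbf R\!\operatorname{Hom}_R(S_i,Z).\tag{5.1}$$
By (3.1), the complex $\mathbf R\!\operatorname{Hom}_A(S_i,A)$ is therefore concentrated in degree $3$, and $\mathbf R\!\operatorname{Hom}_A(S_i,Ae)=0$.

Taking $H^0$ of the isomorphism $\Gamma\cong LA$ gives $J\cong A/ReA$. In particular, $A$ is the sum of $ReA$ and the image of $R$. So $ReA=AeA$, and $A/AeA=J$.

*Step 2: the module $eA$.* The cone $C$ of $Ae\otimes_B^{\mathbf L}eA\to A$ has cohomology in non-positive degrees, consisting of finite-dimensional $J$-modules. For each $A$-module $Y$, there is a triangle
$$\mathbf R\!\operatorname{Hom}_A(C,Y)\to Y\to\mathbf R\!\operatorname{Hom}_B(eA,eY)\to\mathbf R\!\operatorname{Hom}_A(C,Y)[1].$$
Taking $Y=A$, Step 1 gives $\operatorname{End}_B(eA)^{\mathrm{op}}=A$ and $\operatorname{Ext}^1_B(eA,eA)=0$. Hence $\underline{\operatorname{End}}_B(eA)^{\mathrm{op}}=J$.

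Taking $Y=Ae$ gives $\mathbf R\!\operatorname{Hom}_B(eA,B)=Ae$, and symmetrically $\mathbf R\!\operatorname{Hom}_{B^{\mathrm{op}}}(Ae,B)=eA$. So $eA$ is Gorenstein projective.

*Step 3: the category.* For $Y\in\operatorname{per}R$, the fibre of $Y\to LY$ is a bounded above complex with terms in $\operatorname{add}Re$. Any morphism from a perfect complex to a shift of this fibre factors through a bounded brutal truncation. It follows that $L$ induces a fully faithful functor $\operatorname{per}R/\operatorname{thick}(Re)\to\mathcal T$. It is an equivalence, since every object of $\mathcal T$ is an iterated extension of shifts of the $\Gamma e_i$.

The functor $eA\otimes_R^{\mathbf L}-\colon\operatorname{per}R\to\mathcal D^{\mathrm b}(\operatorname{mod}B)$ sends $Re$ to $B$ and each $S_i$ to zero. It therefore induces a triangle functor
$$\Phi\colon\mathcal C\to\mathcal D_{\mathrm{sg}}(B),\qquad\Phi T=eA.$$
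By Step 2, the object $\Phi T$ is rigid and $\Phi$ is bijective on $\operatorname{End}(T)$. We now argue as in [KR2]. A presentation of $Y$ shows that $\Phi$ is bijective on $\operatorname{Hom}(T,Y)$ for every $Y$. A presentation of $X$ and the five lemma then show that it is bijective on $\operatorname{Hom}(X,Y)$.

The essential image of $\Phi$ is thus a thick subcategory, generated by the Gorenstein projective module $eA$. Let $\mathcal E$ consist of the Gorenstein projective $B$-modules lying in this image. It contains $B$, and it is closed under extensions, summands, syzygies and cosyzygies. Hence $\mathcal E$ is a model of $\mathcal C$, with indecomposable projectives $Be_1,\dots,Be_r$.

*Step 4: the frozen objects.* Let $Z$ be the cone of the multiplication map $A\otimes_R^{\mathbf L}S_f\to S_f$. Over $R$, this map is left inverse to $S_f\to A\otimes_R^{\mathbf L}S_f$, whose cone is negligible. So $Z$ is negligible.

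By (5.1), the minimal projective and injective resolutions of $Z$ over $A$ involve only frozen vertices. Both natural maps
$$Ae\otimes_B^{\mathbf L}eZ\to Z\to\mathbf R\!\operatorname{Hom}_B(eA,eZ)$$
are therefore isomorphisms. By (2.1), the object $eZ$ is right orthogonal to $\Phi\mathcal C$ in $\mathcal D_{\mathrm{sg}}(B)$. Thus $\Psi(S_f)\cong\pi LS_f$, which is $\Sigma G_f$ by Lemma 3.2. ∎

## 6. Mutation and cluster variables

We now translate Theorem 2 into a statement about cluster algebras. The row of the extended exchange matrix at a vertex $a$ has as its $i$-th entry the number of arrows $a\to i$ minus the number of arrows $i\to a$.

**Proposition 6.1.** *Let $\mathcal E$ be a model with frozen objects $G_f$, and let $T'\in\mathcal C$ be a basic cluster-tilting object. Let $T^1_f\to T^0_f$ be the minimal presentation of $G_f$ with respect to $T'$, and put $A'=\operatorname{End}(T'\oplus P)^{\mathrm{op}}$.*

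(a) *The mutable part of the quiver of $A'$ has no loops or $2$-cycles.*

(b) *There are $[T^0_f:T'_i]$ arrows $f\to i$ and $[T^1_f:T'_i]$ arrows $i\to f$.*

(c) *The rows of the extended exchange matrix span $\mathbb Z^n$.*

*Proof.* As in Proposition 2.4, the radical of $J'=A'/A'eA'$ is spanned by commutators. The same then holds for every quotient of $J'$, which excludes loops. Consequently, the exchange conflations
$$0\to T'_i\to E'\to T_i^*\to0,\qquad0\to T_i^*\to E\to T'_i\to0$$
contain the source and sink maps of $T'_i$ in $\operatorname{add}(T'\oplus P)$. They splice to give a projective resolution of $S_i$, so $\operatorname{Ext}^2_{A'}(S_i,S_i)=0$.

We exclude $2$-cycles by the argument of [GLS1, §3]. Suppose that mutable vertices $i$ and $j$ lie on a $2$-cycle. No minimal relation of $A'$ runs from $i$ to $i$ or from $j$ to $j$. Hence $J'$ maps onto the path algebra of this $2$-cycle modulo paths of length $3$. In that algebra the cycle is not a sum of commutators, a contradiction. This proves (a).

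The number of arrows $f\to i$ is $[E':P_f]$. By Lemma 2.5, this is the dimension of the cokernel of $\operatorname{Hom}_{\mathcal C}(E',G_f)\to\operatorname{Hom}_{\mathcal C}(T'_i,G_f)$, which is $[T^0_f:T'_i]$.

The number of arrows $i\to f$ is $[E:P_f]$. By Lemma 2.5 and the Calabi–Yau property, this is the dimension of the cokernel of $\operatorname{Hom}_{\mathcal C}(\Sigma^{-1}G_f,E)\to\operatorname{Hom}_{\mathcal C}(\Sigma^{-1}G_f,T'_i)$. It equals $[T^1_f:T'_i]$, since $\Sigma^{-1}G_f\to T^1_f$ is a minimal left approximation. This proves (b).

Taking dimension vectors in the resolutions of the $S_i$ shows that, up to sign, the mutable rows of the Cartan matrix give an integer left inverse of the extended exchange matrix. This proves (c). ∎

Call an object of $\mathcal C$ *sign-coherent* if, with respect to every cluster-tilting object, the two terms of its minimal presentation have no common indecomposable summand. Rigid objects are sign-coherent [DK, §2].

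**Corollary 6.2.** *An ice quiver with mutable part $Q$ is realised by a model of $\mathcal C_{Q,W}$ if and only if $W$ is rigid and its frozen rows are the indices of sign-coherent objects which generate $\mathcal C_{Q,W}$ under extensions. Any such model has properties* (c) *and* (d) *of Theorem 1 for the cluster algebra of this ice quiver.*

*Proof.* The first claim combines Theorem 2 and Proposition 6.1.

In the absence of loops and $2$-cycles through mutable vertices, mutation of cluster-tilting objects induces Fomin–Zelevinsky mutation of ice quivers, ignoring arrows between frozen vertices [BIRS, Thm. II.1.6]. For the frozen rows, this is the transformation rule for indices [DK, §3].

Fu and Keller's character is defined on any Hom-finite stably $2$-Calabi–Yau Frobenius category with a cluster-tilting object. It sends the summands of that object to the initial variables, and pairs of exchange conflations to exchange relations [FK, Thm. 3.3]. It therefore maps reachable indecomposable rigid objects onto the cluster variables, and reachable cluster-tilting objects onto the seeds.

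Injectivity follows as in [FK, Thm. 5.4]. The exchange matrix has full rank by Proposition 6.1(c), so the character of an object determines its index, and the index determines a rigid object [DK, §2]. ∎

*Proof of Theorem 1.* A category with properties (a)–(d) is a model, so $W$ is rigid by Proposition 2.4.

Conversely, the rows at $i^-$ and $i^+$ are the indices of the rigid objects $T_i$ and $\Sigma T_i$. These generate $\mathcal C=\operatorname{add}T*\operatorname{add}\Sigma T$ under extensions, so Corollary 6.2 applies.

Merging the vertices $i^-$ replaces the objects $T_i$ by the single rigid object $T$. The triangles $T\to T_i\to\bigoplus_{j\ne i}\Sigma T_j\to\Sigma T$ show that the new family still generates. ∎

## 7. The finite type case

Let $Q$ be mutation equivalent to a Dynkin quiver, with $W$ obtained from the zero potential by mutation. Then $W$ is rigid [DWZ], and $\mathcal C$ is a Dynkin cluster category [KY]. It has finitely many indecomposable objects, all of which are rigid and reachable.

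We identify objects with non-negative integer vectors in the real vector space $\mathsf V$ whose basis is the set of indecomposables. We extend $\rho_Z(\Delta)$ and $\dim\operatorname{Hom}(X,Z)$ linearly in $Z$. The argument below is in the spirit of Bongartz's comparison of degenerations and extensions [Bo].

A linear form $v$ on $\mathsf V$ is a *degree function for* $z\in\mathsf V$ if
$$v(X)-v(X')+v(X'')=\rho_z(\Delta)$$
for every triangle $\Delta\colon X\to X'\to X''\to\Sigma X$. Inequalities between linear forms refer to their values on indecomposables. Taking $X'=0$ gives
$$v(X)+v(\Sigma X)=\dim\operatorname{Hom}(X,z).\tag{7.1}$$

**Lemma 7.1.** *Let $Z'\to E\to Z''\xrightarrow{w}\Sigma Z'$ be a triangle. Then $r_w(X)=\operatorname{rank}\operatorname{Hom}(X,w)$ is a degree function for $z_w=Z'-E+Z''$.*

*Proof.* Fix $\Delta$. Let $F$ be the cokernel of $\operatorname{Hom}(-,E)\to\operatorname{Hom}(-,Z'')$, and let $F'$ be the cokernel of $\operatorname{Hom}(X',-)\to\operatorname{Hom}(X,-)$. We must show that the three-term complexes
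$$F(X'')\to F(X')\to F(X),\qquad F'(Z')\to F'(E)\to F'(Z'')$$
have the same Euler characteristic.

The two triangles give projective resolutions of $F'$ and $F$. So both complexes have homology $F\otimes_{\mathcal C}F'$ on the right and $\operatorname{Tor}_1^{\mathcal C}(F,F')$ in the middle. On the left, both kernels are identified with the space of morphisms $X''\to\Sigma Z'$ which factor both through $w$ and through $X''\to\Sigma X$. ∎

**Lemma 7.2.** *Let $v\geq0$ be a non-zero degree function for $z\geq0$. Then there is a non-zero morphism $w\colon Z''\to\Sigma Z'$, with $Z'$ and $Z''$ indecomposables in the support of $z$, such that $r_w$ vanishes on every object on which $v$ does.*

*Proof.* The objects on which $v$ vanishes form a subcategory $\mathcal Y$ closed under extensions and summands. Let $Z$ be the sum of the indecomposables in the support of $z$. Complete a right $\mathcal Y$-approximation of $Z$ to a triangle $\Delta\colon K\to Y\to Z\to\Sigma K$.

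If $\rho_Z(\Delta)\neq0$, then some composite $Z\to\Sigma K\to\Sigma Z$ is non-zero. It kills all morphisms from $\mathcal Y$, so any non-zero component of it will do.

Otherwise $v(K)+v(Z)=v(Y)=0$, and so $v(Z)=0$. For any triangle $\Delta'\colon Z\to E\to Z\to\Sigma Z$ we then have $\rho_z(\Delta')=-v(E)\le0$, so its third morphism vanishes. Thus $Z$ is rigid, and lies in $\operatorname{add}T'$ for a cluster-tilting object $T'$. By (7.1), both $\Sigma^{-1}T'$ and $T'$ lie in $\mathcal Y$. Hence $\mathcal Y=\mathcal C$, contradicting $v\ne0$. ∎

**Proposition 7.3.** *Suppose that the classes of $G_1,\dots,G_r$ generate $\mathrm K_0(\mathcal C)$. Suppose also that some $G=\bigoplus G_f^{d_f}$, with all $d_f>0$, has class zero and has a strictly positive degree function. Then the $G_f$ generate $\mathcal C$ under extensions.*

*Proof.* Let $\mathcal X$ be the class of iterated extensions of the $G_f$, including the zero object. Let $\Omega\subseteq\mathsf V$ be the closed convex cone that it spans.

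*Step 1. If $y\in\Omega$ has indecomposables $Z'$ and $Z''$ in its support, and $w\colon Z''\to\Sigma Z'$, then $y-\varepsilon z_w\in\Omega$ for small $\varepsilon>0$.*

If $X\in\mathcal X$ contains each of $Z'$ and $Z''$ at least $m$ times, then $w^{\oplus m}$ defines a self-extension of $X$ with middle term $2X-mz_w$. The claim follows by approximating $y$ by positive multiples of objects of $\mathcal X$.

*Step 2. If $x,z\ge0$, the vector $x+z$ lies in $\Omega$, and $z$ has a degree function $v\ge0$, then $x\in\Omega$.*

Consider the pairs $(z',v')$ such that $z'\geq0$, $x+z'\in\Omega$, and $v'$ is a degree function for $z'$ with $0\le v'\le v$. By (7.1), they form a compact set. Choose a pair minimising the sum of the values of $v'$ on the indecomposables.

If $v'\ne0$, take $w$ as in Lemma 7.2. By Step 1 and Lemma 7.1, the pair $(z'-\varepsilon z_w,v'-\varepsilon r_w)$ contradicts minimality for small $\varepsilon$. So $v'=0$, and then $z'=0$ by (7.1).

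*Step 3. Every object is a summand of an object of $\mathcal X$.*

The subcategory $\operatorname{add}\mathcal X$ is closed under extensions and functorially finite. By Wakamatsu's lemma [IY, §2], each $X$ lies in a triangle $Y\to X\to X'\to\Sigma Y$ with $X'\in\operatorname{add}\mathcal X$ and $\operatorname{Hom}(Y,\mathcal X)=0$. Applying (7.1) to $G$ shows that $Y=0$.

*Step 4. The cone $\Omega$ is the whole non-negative orthant.*

Given $X$, choose $Z$ with $X\oplus Z\in\mathcal X$. Since $[G]=0$, the classes $[G_f]$ generate $\mathrm K_0(\mathcal C)$ as a monoid. Adding copies of the $G_f$ to $Z$, we may thus assume that $[Z]=0$.

Then $Z$ is an integer combination of vectors $z_w$, and so it has a degree function by Lemma 7.1. Adding copies of $G$ makes this function positive. By Step 2, we have $X\in\Omega$.

*Step 5. The class $\mathcal X$ is closed under $\Sigma$.*

Let $\Theta$ be the sum of all the indecomposables, and let $X\in\mathcal X$. For large $m$, the vector $m\Theta-X$ is an integer point in the interior of $\Omega$, so a positive multiple of it lies in $\mathcal X$. Hence $\Theta^s\cong X\oplus X'$ for some $s$ and some $X'\in\mathcal X$.

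Since $\Sigma\Theta\cong\Theta$, we get $\Sigma X\oplus\Sigma X'\in\mathcal X$. The triangle $X'\xrightarrow{0}\Sigma X\to\Sigma X\oplus\Sigma X'\to\Sigma X'$ now shows that $\Sigma X\in\mathcal X$.

As $\Sigma$ has finite order on objects, $\mathcal X$ is a triangulated subcategory, and it is dense by Step 3. By Thomason's theorem [Th, Thm. 2.1], a dense strictly full triangulated subcategory is determined by its image in $\mathrm K_0$. Hence $\mathcal X=\mathcal C$. ∎

*Proof of Theorem 3.* If a model realises the ice quiver, then the rows span $\mathbb Z^n$ by Proposition 6.1(c). The function $\dim\operatorname{Hom}(P,-)$ is additive on conflations and positive on non-zero objects. It therefore makes all exchange relations homogeneous, and gives the required grading (cf. [GP]).

Conversely, suppose that both conditions hold, and let $d_f$ be the degrees of the frozen variables. Every vector of $\mathbb Z^n$ is the index of a rigid object [DIJ], so we may choose rigid objects $G_f$ whose indices are the frozen rows. The mutable rows vanish in $\mathrm K_0(\mathcal C)$. Hence the classes $[G_f]$ generate this group, and $G=\bigoplus G_f^{d_f}$ has class zero. By Proposition 7.3 and Corollary 6.2, it remains to find a strictly positive degree function for $G$.

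By Theorem 2, there is an auxiliary model $\mathcal E$ with frozen objects $G_f$, $T_i$ and $\Sigma T_i$. Give its $2n$ additional frozen variables degree $0$, and put $A'=\operatorname{End}(T\oplus P)^{\mathrm{op}}$. The degrees of the initial variables define a linear form on $\mathrm K_0(\operatorname{per}A')$. It vanishes on each $[S_i]$, because the initial exchange relations are homogeneous.

For $X\in\mathcal E$, let $v(X)$ be the value of this form on the perfect module $\operatorname{Hom}(T\oplus P,X)$. The functor $\operatorname{Hom}(T\oplus P,-)$ is exact up to cokernels in $\operatorname{mod}J$, so $v$ is additive on conflations. By induction on mutations, $v$ agrees with the degrees of the cluster variables, so it is positive on non-projective indecomposables. By Lemma 2.5, it is a degree function for $G$. ∎

## 8. Examples

**Example 8.1.** For $p,q\geq1$, the rank one cluster algebra with exchange relation $xx'=y^p+z^q$ is positively graded. By Theorem 3, it has a Hom-finite Frobenius categorification if and only if $p$ and $q$ are coprime.

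**Example 8.2.** Summands cannot be allowed in Theorem 2, even when there is no obstruction in $\mathrm K_0$. Let $Q$ be the quiver $1\to2$, so that $\mathrm K_0(\mathcal C)=0$, and take $G_1=T$ and $G_2=\Sigma T$. The summands of these objects generate $\mathcal C$ under extensions. The initial exchange relations are
$$x_1x_1'=y+x_2z,\qquad x_2x_2'=x_1y+z.$$
Any grading therefore has $\deg x_1+\deg x_2=0$, so there is no Hom-finite model with these frozen objects. In particular, one cannot merge both the vertices $i^-$ and the vertices $i^+$ in Theorem 1.

**Example 8.3.** We show that finite global dimension cannot be required in Theorem 2 or Corollary 6.2. Let $Q$ have two vertices and seven parallel arrows, so that $\mathrm K_0(\mathcal C)$ is killed by $7$. The category attached in [BIRS, §III.3] to the square of the Coxeter element is a model with two indecomposable projectives, and it realises an ice quiver. Let $G_1$ and $G_2$ be its frozen objects, which are sign-coherent and generate $\mathcal C$ under extensions.

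Let $\mathcal X$ be the extension closure of $G_1\oplus G_1$ and $G_2$. It contains $X\oplus X$ for every object $X$. We have
$$\Sigma X\in X*(\Sigma X\oplus\Sigma X),\qquad\Sigma^{-1}X\in(\Sigma^{-1}X\oplus\Sigma^{-1}X)*X,$$
so $\mathcal X$ is a dense triangulated subcategory. It surjects onto $\mathrm K_0(\mathcal C)$, and hence equals $\mathcal C$ by Thomason's theorem. By Corollary 6.2, the ice quiver obtained by doubling the first frozen row is therefore also realised.

Suppose that one of these two ice quivers is realised by a model in which $\operatorname{End}(T\oplus P)$ has finite global dimension. The matrix of the Euler form on the simple modules then has determinant $\pm1$. Let $C$ be the matrix of frozen rows. By the resolutions in Proposition 6.1 and their duals, this Euler matrix is congruent modulo $7$ to
$$\begin{pmatrix}0&\pm C^{\mathsf T}\\ \mp C&*\end{pmatrix}.$$
Hence $(\det C)^2\equiv\pm1\pmod7$. Doubling a row multiplies $(\det C)^2$ by $4$, so this congruence fails for at least one of the two ice quivers. That ice quiver has a Hom-finite Frobenius categorification, but none in which the initial endomorphism algebra has finite global dimension.
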